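\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PGaSp}{\mathrm{P}\Gamma\mathrm{Sp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Point regular groups in characteristic two]{The point regular groups of the Payne derived symplectic quadrangle in characteristic two}
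\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the groups of automorphisms that act regularly on the points of the Payne derived quadrangle of $W(q)$ for every even $q\ge8$. Feng and Li settled the case of odd $q$ and posed the even case as a problem; the classification is now available for all $q$. In characteristic two there are seventeen types of groups, fifteen of them nonlinear. The linear part of such a group has index at most $8$, the exponent is at most $32$, and the nilpotency class is at most $16$. All three bounds are attained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite \emph{generalized quadrangle} of order $(s,t)$ is a point-line geometry with $s+1$ points per line and $t+1$ lines per point whose incidence graph has diameter $4$ and girth $8$; see \cite{PT}. A group of automorphisms is \emph{point regular} if it is sharply transitive on the points. Payne \cite{Payne} showed how to pass from a quadrangle $\cQ$ of order $(q,q)$ with a regular point $P$ to a quadrangle $\cQ^P$ of order $(q-1,q+1)$. When $\cQ$ is the symplectic quadrangle $W(q)$, the quadrangle $\cQ^P$ has a large supply of point regular groups.

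The study of point regular groups of quadrangles goes back to Ghinelli \cite{Ghinelli}, and recent developments are described in \cite{DF,Feng}. Bamberg and Giudici \cite{BG} determined these groups for the classical quadrangles. They also found new families for the derived quadrangle of $W(q)$ and listed all its point regular groups for $q\le25$ by computer. Call a point regular group of this quadrangle \emph{linear} if it lies in $\PGL(4,q)$. De Winter and K.~Thas \cite{DT}, and independently Chen (see \cite{FL}), classified the linear groups for odd $q$. For even $q$, the paper \cite{DT} describes the linear groups that contain all the symmetries about $P$.

The closest earlier work is that of Feng and Li \cite{FL}. They classified all point regular groups for odd $q\ge5$, and the linear ones for even $q\ge8$. For a nonlinear group $G$ in characteristic two, their results bound the index of $G\cap\PGL(4,q)$ in $G$ by $16$. They mention, without details, even analogues of their constructions and some further computer examples for $q=16$, and they leave the classification for even $q$ as an open problem. We know of no later solution.

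In this paper we solve that problem. Up to conjugacy, the point regular groups for $q=2^m\ge8$ are exactly the groups of one explicit construction, which has seventeen types. We determine the values of $m$ for which each type occurs. We also find the possible indices of the linear part, the order of magnitude of the number of conjugacy classes for each index, and sharp bounds on the exponent and the nilpotency class. Together with \cite[Theorem 2.10]{FL} and the lists for $q\le4$ in \cite{BG}, this describes the point regular groups for every prime power $q$.

Section 2 sets up coordinates and states the results. Section 3 collects facts about $\F_q$ as a Galois module. In Section 4 we determine the structure of an arbitrary point regular group, and in Section 5 we prove the classification theorem. Section 6 deals with existence, conjugacy and group invariants, and Section 7 contains some closing remarks.

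\section{Preliminaries}

Throughout, $q=2^m$ with $m\ge3$, $F=\F_q$, and $\Tr\colon F\to\F_2$ is the absolute trace. Subspaces and dimensions are over $\F_2$. Groups act on the right, and $a^b=b^{-1}ab$.

\subsection{The quadrangle $\cQ^P$ in characteristic two}

Let $\cQ=W(q)$ be defined by the form $x_1y_4+x_4y_1+x_2y_3+x_3y_2$, and let $P=\la(1,0,0,0)\ra$. The points of $\cQ^P$ are the $q^3$ points $\la(a,b,c,1)\ra$. Its lines are the totally isotropic lines not on $P$ and the non-isotropic lines on $P$. For $q\ge5$ we have $\Aut(\cQ^P)=\PGaSp(4,q)_P$ by \cite[Corollary 2.4]{GJS}. Let $U$ be the group of the matrices
\begin{equation}\label{eq:matrix}
\begin{pmatrix}1&0&0&0\\ z&1&0&0\\ b'+zs^2&s^2&1&0\\ a'&b'&z&1\end{pmatrix},\qquad a',b',z,s\in F.
\end{equation}
The group $U\rtimes\Aut(F)$ contains a Sylow $2$-subgroup of $\Aut(\cQ^P)$, so it contains a conjugate of every point regular group.

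Put $Z=F^2$ and define the biadditive map
\[
\beta\colon F\times F\to Z,\qquad \beta(s,z)=(sz,\,s^2z).
\]
We give the point $\la(a,b,c,1)\ra$ the coordinates $(\zeta,c)\in Z\times F$, where $\zeta=(\sqrt{a+bc},\,b)$. This is the familiar affine model of $\cQ^P$ over a regular hyperoval. Field automorphisms still act coordinatewise. The matrix \eqref{eq:matrix} acts as
\[
\fu(x,z,s)\colon\ (\zeta,c)\mapsto(\zeta+\beta(s,c)+x,\ c+z),\qquad x=(\sqrt{a'+b'z},\,b').
\]
For $w=(z,s)$ and $w'=(z',s')$ write $\fu(x,w)=\fu(x,z,s)$, $w*w'=\beta(s',z)$ and $B(w,w')=w*w'+w'*w$. Then
\begin{equation}\label{eq:mult}
\fu(x,w)\,\fu(x',w')=\fu(x+x'+w*w',\ w+w').
\end{equation}
We identify $x\in Z$ with the central element $\fu(x,0,0)$ of $U$. The square of $\fu(x,w)$ is then $w*w$, and its commutator with $\fu(x',w')$ is $B(w,w')$. If $g\in\Aut(F)$ and $\gamma=g\,\fu(x_0,w_0)$, then
\begin{equation}\label{eq:conj}
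\fu(x,w)^\gamma=\fu(x^g+B(w^g,w_0),\ w^g).
\end{equation}
For $\rho,\eta\in F^*$, the element $\Delta_{\rho,\eta}=\mathrm{diag}(\rho^2\eta^2,\rho^2\eta,\eta,1)$ of $\Aut(\cQ^P)$ conjugates $\fu(x,z,s)$ to an element $\fu(x',\eta z,\rho s)$. It commutes with $g$ if $g$ fixes $\rho$ and $\eta$.

\begin{notation}\label{not:R}
Let $n$ be a power of $2$ dividing $m$. Put $l=m/n$, and let $g\colon x\mapsto x^{2^l}$, an automorphism of $F$ of order $n$ with fixed field $F_0=\F_{2^l}$. Put
\[
R=\F_2[\la g\ra],\qquad \tau=1+g.
\]
The \emph{height} $\hgt(a)$ of an element $a$ of an $R$-module is the least $j\ge0$ with $\tau^ja=0$.

Let $\cL=\{\lambda X+\mu X^2:\lambda,\mu\in F\}$, with $g$ acting on the coefficients, and let $\wp=X^2+X$. We identify $\cL$ with the dual of $Z$ by
$(\lambda X+\mu X^2\mid(a,b))=\Tr(\lambda a+\mu b)$. Thus
\begin{equation}\label{eq:pair}
(f^g\mid x^g)=(f\mid x),\qquad (f\mid\beta(s,z))=\Tr(zf(s)).
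\end{equation}
\end{notation}

\subsection{Summary of the point regular groups of $\cQ^P$, $q$ even}

\begin{table}[ht]
\caption{The triples $(h,r,k)$ and the polynomials $f_1,\dots,f_d$, where $d=r+k$. Here $f\in\cL$ and $\mu,\nu,u\in F$.}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|l|l}
\hline
Row&$h$&$r$&$k$&$f_1,\dots,f_d$&Parameters\\ \hline
1&$0,1,2$&0&0&none&\\
2&$0,1,2$&1&0&$f$&$\hgt(f)=1$\\
3&$0$&2&0&$\tau f,\ f$&$\hgt(f)=2$\\ \hline
4&$0,1,2$&0&1&$\nu\wp$&$\hgt(\nu)=1$\\
5&$0,1,2$&1&1&$\mu\wp,\ \nu\wp$&$\hgt(\mu)=1$, $\nu\notin R\mu$, $\tau\nu\in R\mu$\\
6&$0$&2&1&$(\tau\mu)\wp,\ \mu\wp,\ \nu\wp$&$\hgt(\mu)=2$, $\nu\notin R\mu$, $\tau\nu\in R\mu$\\ \hline
7&$1,2$&1&1&$X+\mu\wp,\ (\tau\mu)\wp$&$\hgt(\mu)=2$\\
8&$1$&2&1&$(\tau^2\mu)\wp,\ X+\mu\wp,\ (\tau\mu)\wp$&$\hgt(\mu)=3$\\ \hline
9&$1,2$&0&2&$\wp/(u^2+u),\ (X^2+uX)/(u+1)$&$\tau u=1$\\ \hline
\end{tabular}
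\end{table}

\begin{construction}\label{con}
Choose a row of Table \ref{tab} and a value of $h$ in that row such that $n=2^{h+r}$ divides $m$. Use Notation \ref{not:R}, and fix $\theta\in F$ with $\tau^{n-1}\theta=1$.
\begin{enumerate}
\item[(i)] Take $f_1,\dots,f_d$ as in the chosen row. Put $Z_0=\{x\in Z:(f_i\mid x)=0\text{ for all }i\}$.

\item[(ii)] If $h=0$, put $C=F$ and $z_0=0$, and take an $R$-basis $e_1,\dots,e_l$ of $F$. If $h\ge1$, take $v\in F$ with $\tau^{h-1}v=1$, put $C=\{z\in F:\Tr(z)=\Tr(vz)=0\}$, and take an $R$-basis $z_0,e_1,\dots,e_{l-1}$ of $F$ with $\Tr(z_0)=1$ and all $e_i\in C$.

\item[(iii)] Take $S(X)=\sum_{j=0}^{m-1}a_jX^{2^j}\in F_0[X]$ such that
\begin{equation}\label{eq:S}
\Tr\big(z\,f_i(S(z))\big)=0\qquad\text{for all }z\in C\text{ and }1\le i\le d.
\end{equation}

\item[(iv)] If $k=0$, put $y=0$ and $\kappa_*=1$. If $k=1$, take $y\in Z$ with $(f_d\mid y)=1$ and $(f_i\mid y)=0$ for $i<d$, and put $\kappa_*=\fu(y,0,1)$. If $k=2$, take $y\in Z$ with $(f_2\mid y)=1$, and put $\kappa_*=\fu(y,0,u)$.

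\item[(v)] Take $\xi\in Z$ such that the element
\[
x_*=\begin{cases}\xi&\text{if }h\le1,\\ \tau\xi+\beta(S(z_0)^g,\tau^2z_0)&\text{if }h=2\end{cases}
\]
satisfies $(f_1\mid x_*)=1$ if $r\ge1$, and $x_*\in Z_0$ if $k=2$.

\item[(vi)] Take any $y_i\in Z$, one for each $e_i$. Put $x_0=\xi$ if $h=0$, and take any $x_0\in Z$ if $h\ge1$.
\end{enumerate}
Define $t\in\F_2$ by
\begin{equation}\label{eq:t}
t=(f_1\mid x_*)\ \text{ in row 4},\qquad t=(\tau\nu)/\mu\ \text{ in row 5 with }h=0,\qquad t=0\ \text{ otherwise}.
\end{equation}
Put $s_0=S(z_0)+t\theta$, $\gamma=g\,\fu(x_0,z_0,s_0)$, $\kappa_i=\fu(y_i,e_i,S(e_i))$ for $i\ge1$, and
\begin{equation}\label{eq:k0}
\kappa_0=\begin{cases}
1&\text{if }h=0,\\
\fu\big(\xi+\tau x_0+\beta(s_0,z_0^g),\ \tau z_0,\ S(\tau z_0)\big)&\text{if }h=1,\\
\fu\big(\xi+\beta(s_0,z_0^g+z_0^{g^2}),\ \tau^2z_0,\ S(\tau^2z_0)\big)&\text{if }h=2.
\end{cases}
\end{equation}
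We call $G=\la Z_0,\gamma,\kappa_*,\kappa_0,\kappa_1,\kappa_2,\dots\ra$ a group of \emph{type} $(h,r,k)$.
\end{construction}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $q=2^m\ge8$ and $\cQ=W(q)$. A subgroup of $\Aut(\cQ^P)$ is point regular if and only if it is conjugate to a group given by Construction \ref{con}.
\end{thm}

Table \ref{tab} contains seventeen triples $(h,r,k)$. The next theorem shows that all of them are needed.

\begin{thm}\label{thm:types}
For each triple $(h,r,k)$ in Table \ref{tab} with $2^{h+r}\mid m$, there is a group of type $(h,r,k)$ that is not conjugate to a group of any other type.
\end{thm}

\begin{thm}\label{thm:inv}
Let $q=2^m\ge8$ and $n_0=\gcd(m,8)$, and let $G$ range over the point regular groups of $\cQ^P$.
\begin{enumerate}
\item[(a)] The values taken by $n=[G:G\cap\PGL(4,q)]$ are exactly the divisors of $n_0$.
\item[(b)] For $n\mid n_0$, the number of conjugacy classes of groups with index $n$ is $2^{m^2/n+O(m)}$ if $n\le4$, and $2^{m^2/16+O(m)}$ if $n=8$. The implied constants are absolute.
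\item[(c)] The largest exponent of a group $G$ is $4n_0$.
\item[(d)] Every $G$ has nilpotency class at most $2n_0$, and this value is attained if $m\notin\{4,8,16\}$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm:main} uses two ideas of Feng and Li: a group is generated by its linear part $K$ and one more element $\gamma$, and transitivity bounds the Frobenius part of $\gamma$ through the Galois module structure of $F$. The new step is to replace their functional equations by a study of the annihilator $\Lambda\subseteq\cL$ of $G\cap Z$. A nonzero polynomial in $\cL$ has at most one nonzero root. Combined with the identity \eqref{eq:key} below, this forces $\Lambda$ into Table \ref{tab}. The quotient $K/(G\cap Z)$ is then an $R$-module, and what remains of the group axioms reduces to a single congruence.

\begin{remark}
Condition \eqref{eq:S} is a homogeneous $\F_2$-linear system in the $a_j$, of the same kind as those in the constructions of \cite{FL}. Let $\eta_1,\dots,\eta_h$ be the first $h$ terms of $1,v$. A quadratic form on $F$ vanishes on $C$ exactly when it equals $\sum_{i=1}^h\Tr(\eta_iz)\Tr(p_iz)$ for some $p_i\in F$. Hence \eqref{eq:S} holds for the polynomial $\lambda X+\mu X^2$ if and only if there are $p_i\in F$ such that the elements $c_j=\lambda a_j+\mu a_{j-1}^2$ (indices modulo $m$) satisfy
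\[
c_0=\sum_{i=1}^h\eta_ip_i,\qquad c_j+c_{m-j}^{2^j}=\sum_{i=1}^h\big(\eta_ip_i^{2^j}+p_i\eta_i^{2^j}\big)\quad(1\le j<m);
\]
compare \cite[Lemma 3.10]{FL}. When $h=2$, step (v) can impose further linear conditions on $S$, which need not be solvable for every choice in (i).
\end{remark}

\begin{remark}
The linear groups are those of types $(0,0,0)$ and $(0,0,1)$, and they are not new: see \cite[Theorem 4.1]{FL}, and also \cite{BG,DT} for the first type. Our $r$ is the invariant $r_{A,B}$ of \cite{FL}. The computer examples with $q=16$ and $r_{A,B}=2$ mentioned there therefore have type $(0,2,0)$ or $(0,2,1)$.
\end{remark}

\section{The field $\F_q$ as a Galois module}

We use Notation \ref{not:R}. We have $R\cong\F_2[\tau]/(\tau^n)$. If $j$ is a power of $2$, then $\tau^j=1+g^j$ and $\tau^{j-1}=1+g+\dots+g^{j-1}$. The following facts are standard.
\begin{enumerate}
\item[(R1)] By the normal basis theorem, $F$ is a free $R$-module of rank $l$. Hence $\ker\tau^j=\tau^{n-j}F$ for $0\le j\le n$, and every element outside $\tau F$ belongs to an $R$-basis. The $R$-linear maps $F\to F$ are the polynomials $\sum_{j<m}a_jX^{2^j}\in F_0[X]$.
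\item[(R2)] A nonzero finite $R$-module $M$ is cyclic if and only if its $g$-fixed space has dimension $1$. In that case the dual of $M$ is also cyclic, and $x$ generates $M$ if and only if the nonzero $g$-invariant linear functional on $M$ takes the value $1$ at $x$. The same holds with a power of $g$ in place of $g$.
\end{enumerate}
In Construction \ref{con}(ii) with $h\ge1$, the module $F/C$ is dual to $Rv$, so it is cyclic of dimension $h$. Any $z_0$ of trace $1$ generates it and lies outside $\tau F$. We obtain a basis as in (ii) by extending $z_0$ to an $R$-basis and subtracting elements of $Rz_0$ from the other basis vectors. By comparing dimensions we get, for every $h$,
\begin{equation}\label{eq:C}
C=R\tau^hz_0\oplus F',\qquad F'=\textstyle\bigoplus_iRe_i.
\end{equation}

The first lemma is a version of the case $p=2$ of \cite[Lemma 3.11]{FL}.

\begin{lemma}\label{lem:cycle}
Let $\sigma$ be an automorphism of $2$-power order of an $\F_2$-space $M$ of dimension $j$, and let $x\in M$. The map $\zeta\mapsto\zeta^\sigma+x$ is a single cycle on $M$ if and only if $j\le2$ and $x$ generates $M$ as an $\F_2[\sigma]$-module.
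\end{lemma}

\begin{proof}
The $i$th iterate sends $0$ to $(1+\sigma+\dots+\sigma^{i-1})x$, so $x$ must generate $M$. If $j\ge3$ and $i=2^{j-1}$, this element is $(1+\sigma)^{i-1}x$. It vanishes because $i-1\ge j$, so the orbit of $0$ is too short. The converse is clear for $j\le1$. For $j=2$ the orbit is $0,\ x,\ x+x^\sigma,\ x^\sigma$.
\end{proof}

\begin{lemma}\label{lem:nine}
Let $u,f_1,f_2$ be as in row 9, let $Z_0$ be the annihilator of $f_1,f_2$, and let $\Tr(z_0)=1$. For $y\in Z$ put $y'=\tau y+\beta(u+1,z_0)$. Then $\tau y'+\beta(1,z_0)\in Z_0$. Moreover, $y$ and $y'$ are linearly independent modulo $Z_0$ if and only if $(f_2\mid y)=1$.
\end{lemma}

\begin{proof}
We have $f_1(1)=f_2(u)=0$, $f_1(u)=f_2(1)=1$, $\tau f_1=0$ and $\tau f_2=f_1$. Since $g^2$ fixes $f_i$, we have $(f_i\mid\tau x)=(\tau f_i\mid x)$ for $x\in Z$. Thus $(f_1\mid y')=1$ and $(f_2\mid y')=(f_1\mid y)+1$. It follows that $f_1$ and $f_2$ annihilate $\tau y'+\beta(1,z_0)$. The matrix of the pairings of $f_1,f_2$ with $y,y'$ has determinant $(f_2\mid y)$.
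\end{proof}

\section{The structure of a point regular group of $\cQ^P$}

\begin{notation}\label{not:G}
Let $G$ be a $2$-subgroup of $U\rtimes\Aut(F)$. Its image in $\Aut(F)$ is $\la g\ra$, with $g$ and $n$ as in Notation \ref{not:R}. Put $K=G\cap U$, and choose $\gamma=g\,\fu(x_0,w_0)\in G$, where $w_0=(z_0,s_0)$. Define
\[
Z_0=G\cap Z,\qquad W=\{w:\fu(x,w)\in K\text{ for some }x\},
\]
\[
C=\{z:(z,s)\in W\text{ for some }s\},\qquad T=\{s:(0,s)\in W\}.
\]
These are $R$-modules by \eqref{eq:conj}. Let $K_1$ be the group of elements of $K$ of the form $\fu(x,0,s)$, and let $Z_1\le Z$ be the space of their components $x$. Finally, put
\[
h=\dim F/C,\qquad r=\dim Z/Z_1,\qquad k=\dim T.
\]
\end{notation}

\subsection{The Frobenius part of the group $G$}

\begin{lemma}\label{lem:crit}
The group $G$ is point regular if and only if the following hold.
\begin{enumerate}
\item[(a)] We have $h\le2$, and $z_0+C$ generates the $R$-module $F/C$.
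\item[(b)] We have $r\le2$, and $x_1+Z_1$ generates $Z/Z_1$ as an $\F_2[g^{2^h}]$-module. Here $\delta=g^{2^h}\fu(x_1,0,s_1)$ is any element of this form in $\gamma^{2^h}K$.
\item[(c)] We have $n=2^{h+r}$ and $[Z_1:Z_0]=2^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ permutes the planes $Z\times\{c\}$. The $K$-orbits on these planes correspond to the cosets of $C$, and $\gamma$ acts on them by $c\mapsto c^g+z_0$. By Lemma \ref{lem:cycle}, $G$ is transitive on the planes if and only if (a) holds. In that case $\delta$ exists, and the stabilizer of $Z\times\{0\}$ is $\la K_1,\delta\ra$. The $K_1$-orbits on this plane are the cosets of $Z_1$, and $\delta$ permutes them by $\zeta\mapsto\zeta^{g^{2^h}}+x_1$. So $G$ is transitive on points if and only if (a) and (b) hold.

Assume this. Since $\gamma^n\in K$, we have $2^h\mid n$. Since $\delta^{n/2^h}\in K_1$, we have $2^{h+r}\mid n$. Also $[Z_1:Z_0]\le[K_1:Z_0]=2^k$. Now $|G|=n\,2^k|C||Z_0|$ and $q^3=2^{h+r}|C||Z_1|$, so $|G|=q^3$ if and only if (c) holds.
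\end{proof}

For the rest of this section $G$ is point regular. Let $D=\{\alpha\in F:\Tr(\alpha C)=0\}$. If $h=0$, then $D=0$, and we multiply $\gamma$ by an element of $K$ to get $z_0=0$. If $h\ge1$, then $D$ is cyclic of dimension $h$ by (R2), so $D\cap F_0=\{0,\eta\}$ for some $\eta\ne0$. After conjugation by $\Delta_{1,\eta}$ we may assume that $\eta=1$. Then $D=Rv$ with $\tau^{h-1}v=1$, and $\Tr(z_0)=1$ by (R2). Thus $C$ and $z_0$ are as in Construction \ref{con}(ii), and we fix any $e_i$ as described there. In all cases
\begin{equation}\label{eq:D}
\tau D\subseteq D\cap F_0\subseteq\F_2,\qquad \Tr(z_0\alpha)=\alpha\quad\text{for }\alpha\in D\cap F_0.
\end{equation}

\subsection{The subgroup $G\cap Z$}

Let $\Lambda$ and $\Lambda_1$ be the annihilators of $Z_0$ and $Z_1$ in $\cL$. Define the additive map $\varphi\colon T\to Z/Z_0$ by requiring that $\fu(\varphi(s),0,s)\in K$. By Lemma \ref{lem:crit}, $\varphi$ is injective, $\Lambda$ is an $R$-module of dimension $d=r+k$, and $\Lambda_1$ is a cyclic $\F_2[g^{2^h}]$-module of dimension $r$. In particular,
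\begin{equation}\label{eq:r2}
r=2\quad\Longrightarrow\quad\tau^{2^h}\Lambda_1\ne0\quad\Longrightarrow\quad d>2^h.
\end{equation}
Squares and commutators of elements of $K$ lie in $Z_0$, so
\begin{equation}\label{eq:iso}
w*w\in Z_0,\qquad B(w,w')\in Z_0\qquad\text{for }w,w'\in W.
\end{equation}

\begin{lemma}\label{lem:key}
For $f\in\Lambda$ and $s\in T$ we have $f(s)\in D$ and
\begin{equation}\label{eq:key}
(f^g\mid\varphi(s^g))+(f\mid\varphi(s))=\Tr\big(z_0f(s)^g\big).
\end{equation}
If $f$ and $s$ are both fixed by $g$, then $f(s)=0$.
\end{lemma}

\begin{proof}
Take $w'=(0,s)$ in \eqref{eq:iso}. Then $\beta(s,z)\in Z_0$ for all $z\in C$, so $f(s)\in D$ by \eqref{eq:pair}. By \eqref{eq:conj} we have $\varphi(s^g)=\varphi(s)^g+\beta(s^g,z_0)$, and pairing with $f^g$ gives \eqref{eq:key}. If $f$ and $s$ are fixed by $g$, the left side of \eqref{eq:key} is $0$, and the right side is $f(s)$ by \eqref{eq:D}.
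\end{proof}

Suppose that $k\ge1$. Then $\Lambda$ and $T$ both contain nonzero $g$-fixed elements. A nonzero element of $\cL$ has at most one nonzero root, so $T\cap F_0$ has dimension $1$ by Lemma \ref{lem:key}. After conjugation by some $\Delta_{\rho,1}$ with $\rho\in F_0^*$, we may therefore assume that
\begin{equation}\label{eq:T}
T\cap F_0=\F_2,\qquad\text{and every $g$-fixed element of $\Lambda$ lies in }F_0\wp.
\end{equation}

\begin{lemma}\label{lem:k2}
If $k\ge2$, then $k=2$, $r=0$ and $h\ge1$. Moreover $T=Ru$ with $\tau u=1$, the space $\Lambda$ has the basis in row 9, and $y=\varphi(u)$ satisfies $(f_2\mid y)=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:T} and (R2), $T$ is cyclic, so it contains an element $u$ with $\tau u=1$. If $\mu\wp$ is a nonzero $g$-fixed element of $\Lambda$, then $\mu(u^2+u)$ is a nonzero element of $D\cap F_0$. Hence $h\ge1$, and $f_1=\wp/(u^2+u)$ is the only nonzero $g$-fixed element of $\Lambda$. So $\Lambda$ is cyclic of dimension $d\ge2$. Choose $f_2\in\Lambda$ with $\tau f_2=f_1$.

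Since $\tau(f_2(1))=f_1(1)=0$, we have $f_2(1)\in D\cap F_0$. Apply \eqref{eq:key} to $(f_2,1)$ and to $(f_1,u)$. This gives $f_2(1)=(f_1\mid\varphi(1))=1$. For every $f\in\cL$ we have
\[
\tau(f(u))=(\tau f)(u)+f(1)^g.
\]
With $f=f_2$ we get $\tau(f_2(u))=0$, so $f_2(u)\in\F_2$.

Suppose that $d\ge3$. Then $f_2=\tau f_3$ for some $f_3\in\Lambda$. The displayed identity and \eqref{eq:D} give $f_3(1)^g=\tau(f_3(u))+f_2(u)\in\F_2$. Hence $f_2(1)=\tau(f_3(1))=0$, a contradiction. So $d=k=2$ and $r=0$.

After adding $f_1$ to $f_2$ if necessary, we have $f_2(u)=0$, and then $f_2$ is the polynomial in row 9. Finally, $\varphi(1)=\varphi(u^g)+\varphi(u)=\tau y+\beta(u+1,z_0)$. As $\varphi$ is injective, Lemma \ref{lem:nine} gives $(f_2\mid y)=1$.
\end{proof}

\begin{lemma}\label{lem:k1}
If $k\le1$, then $(h,r,k)$ and a suitable basis $f_1,\dots,f_d$ of $\Lambda$ are given by one of rows 1--8, and $f_1,\dots,f_r$ is a basis of $\Lambda_1$. If $k=1$, then $y=\varphi(1)$ is as in Construction \ref{con}(iv).
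\end{lemma}

\begin{proof}
If $k=0$, then $\Lambda=\Lambda_1$ is cyclic of dimension $r$, and $r=2$ forces $h=0$ by \eqref{eq:r2}. This gives rows 1--3.

Let $k=1$. Then $\Lambda_1=\{f\in\Lambda:(f\mid y)=0\}$, so the last assertion follows from the others. We claim that $f(1)\in D\cap F_0$ for all $f\in\Lambda$. If $h\le1$, then $D\subseteq F_0$. If $h=2$, then $d\le2$ by \eqref{eq:r2}, so $\tau f$ is fixed by $g$, and $\tau(f(1))=(\tau f)(1)=0$ by \eqref{eq:T}. This proves the claim. Now \eqref{eq:key} becomes
\begin{equation}\label{eq:y}
(\tau f\mid y)=f(1)\qquad\text{for all }f\in\Lambda.
\end{equation}

Suppose first that $f(1)=0$ for all $f\in\Lambda$. Then $\Lambda\subseteq F\wp$ and $\tau\Lambda\subseteq\Lambda_1$. So $\Lambda_1$ is a cyclic $R$-module, say $\Lambda_1=R\mu\wp$ with $\hgt(\mu)=r$. If $r=2$, then $\tau^2\Lambda_1=0$, so $h=0$ by \eqref{eq:r2}. Any choice of $\nu\wp\in\Lambda\setminus\Lambda_1$ gives one of rows 4--6.

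Suppose next that $f(1)=1$ for some $f\in\Lambda$. Then $h\ge1$, and $\tau f\notin\Lambda_1$ by \eqref{eq:y}. By the claim, every element of $\tau\Lambda$ vanishes at $1$. Replacing $f$ by $f+\tau f$ if necessary, we may assume that $f\in\Lambda_1$. Write $f=X+\mu\wp$. If $r=1$, then $f,\tau f$ is a basis of $\Lambda$, and we have row 7. If $r=2$, then $h=1$ and $\tau^2\Lambda\ne0$ by \eqref{eq:r2}, so $\Lambda$ is cyclic of dimension $3$. It is generated by $f$, because $f\notin\tau\Lambda$. Also $\tau^2f\in\Lambda_1$ by \eqref{eq:y}. This is row 8.
\end{proof}

\subsection{The matrix part of the group $G$}

\begin{lemma}\label{lem:S}
After conjugating $G$ by some $\fu(0,0,s)$, there are an $R$-linear map $S\colon F\to F$ satisfying \eqref{eq:S} and an element $t\in\F_2$, with $t=0$ unless $k=1$, such that
\begin{equation}\label{eq:W}
W=\{(z,S(z)+s):z\in C,\ s\in T\},\qquad s_0=S(z_0)+t\theta.
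\end{equation}
\end{lemma}

\begin{proof}
Conjugation by $\fu(0,0,s)$ does not change $K_1$, $W$ or $z_0$, and it replaces $s_0$ by $s_0+\tau s$. By (R1), it therefore suffices to find $S$ such that $W$ is as stated and $t=\tau^{n-1}(s_0+S(z_0))$ is as required. Condition \eqref{eq:S} then follows from \eqref{eq:iso}.

Choose $S(e_i)$ with $(e_i,S(e_i))\in W$. Since $\gamma^n\in K$, we have $\tau^{n-1}w_0\in W$. If $h=0$, then $S$ is now defined, $k\le1$, and $t=\tau^{n-1}s_0\in T\subseteq\F_2$, as required.

Let $h\ge1$, and choose $\omega=(\tau^hz_0,s')\in W$. Then $\tau^{n-1}w_0+\tau^{n-1-h}\omega=(0,t)$, where
\[
t=\tau^{n-1}s_0+\tau^{n-1-h}s'\in T,\qquad \tau t=\tau^{n-h}s'.
\]
We show that, if $k=2$, we can make $t=0$ by adding an element of $T$ to $s'$. If $h=1$, then $n=2$, and we add $t$. Let $h=2$, so that $n=4$. The involution $g^2$ fixes $f_2$, and $\tau^2=1+g^2$ is self-adjoint for the trace form. Since $\tau t\in\F_2$ and $f_2(1)=1$, we obtain from \eqref{eq:iso} that
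\[
0=(f_2\mid\omega*\omega)=\Tr\big(\tau^2z_0\cdot f_2(s')\big)=\Tr\big(z_0f_2(\tau^2s')\big)=\Tr\big(z_0f_2(\tau t)\big)=\tau t.
\]
So $t\in\F_2$, and we add $tu$ to $s'$.

In every case we now have $t\in\F_2$, with $t=0$ unless $k=1$. Hence $\tau^{n-h}s'=0$, and $s'=\tau^hs''$ for some $s''$ by (R1). Put $S(z_0)=s''$. Then $W$ is as stated by \eqref{eq:C}, and $t=\tau^{n-1}(s_0+S(z_0))$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The next two lemmas serve both directions of the proof. In them, the data of steps (i)--(iv) and (vi) of Construction \ref{con} are given, $\xi\in Z$ is arbitrary, and $t$ is any element of $\F_2$ with $t=0$ unless $k=1$. The elements $x_*$, $s_0$, $\gamma$ and $\kappa_0$ are defined by the formulas of the construction, and $w_0=(z_0,s_0)$. In each row the $f_i$ are independent and span an $R$-module $\Lambda$, so $Z/Z_0$ is an $R$-module of dimension $d$. We write $\equiv$ for congruence modulo $Z_0$. Put
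\[
\delta=\gamma,\qquad \delta=\gamma^2\kappa_0,\qquad \delta=\gamma^4\kappa_0^\gamma\kappa_0
\]
for $h=0,1,2$ respectively.

\begin{lemma}\label{lem:delta}
We have $\delta\equiv g^{2^h}\fu(x_*,0,t\tau^{2^h-1}\theta)$ and $\delta^{2^r}\equiv\fu(\tau^{n-2^h}x_*,0,t)$.
\end{lemma}

\begin{proof}
The second formula follows from the first, since $\sum_{i<2^r}g^{2^hi}=\tau^{n-2^h}$. The first is trivial for $h=0$. Let $h\ge1$, and write $\kappa_0=\fu(y_0,\omega)$. The last two components of $\delta$ are $\tau^{2^h-1}\big(w_0+(z_0,S(z_0))\big)=(0,t\tau^{2^h-1}\theta)$. It remains to find the first component $x_1$. By \eqref{eq:S} we have $w*w\equiv0$, and hence $w*w'\equiv w'*w$, for all $w,w'\in R\omega$.

If $h=1$, then \eqref{eq:mult} gives $x_1=\tau x_0+\beta(s_0,z_0^g)+y_0+(\tau w_0)*\omega$. The last term equals $\omega*\omega$, so $x_1\equiv\xi$.

Let $h=2$. Then $d\le2$ by Table \ref{tab}, so $g^2$ acts trivially on $Z/Z_0$. Put
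\[
z_i=z_0^{g^i},\qquad \alpha_{ij}=\beta(S(z_j),z_i),\qquad \beta_{ij}=\beta(s_0^{g^j},z_i).
\]
Applying $g$ raises both indices by $1$. The first component of $\gamma^4$ is
\[
\tau^3x_0+\sum_{0\le j<i\le3}\beta_{ij}\equiv\beta_{20}+\beta_{21}+\beta_{30}+\beta_{31}.
\]
By \eqref{eq:conj}, the first component of $\kappa_0^\gamma\kappa_0$ is $\tau y_0+B(\omega^g,w_0)+\omega^g*\omega$. Here
\[
B(\omega^g,w_0)=\beta_{10}+\beta_{30}+\alpha_{01}+\alpha_{03},\qquad
\omega^g*\omega\equiv\omega*\omega^g=\alpha_{01}+\alpha_{03}+\alpha_{21}+\alpha_{23}.
\]
The cross term in the product of $\gamma^4$ and $\kappa_0^\gamma\kappa_0$ is $(\tau^3w_0)*(\tau\omega)=(\tau\omega)*(\tau\omega)\equiv0$. Adding up, and using $\alpha_{23}\equiv\alpha_{01}$, we get
\[
x_1\equiv\tau(y_0+\beta_{10}+\beta_{20})+\alpha_{01}+\alpha_{21}=\tau\xi+\beta(S(z_0)^g,\tau^2z_0)=x_*.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:t}
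Suppose that $(f_1\mid x_*)=1$ if $r\ge1$. Then
\begin{equation}\label{eq:close}
\tau^{n-2^h}x_*\equiv ty
\end{equation}
holds if and only if $t$ is given by \eqref{eq:t} and, when $k=2$, we have $x_*\in Z_0$.
\end{lemma}

\begin{proof}
If $r=0$, then \eqref{eq:close} reads $x_*\equiv ty$. This is no condition in row 1, it says $t=(f_1\mid x_*)$ in row 4, and it says $x_*\in Z_0$ in row 9.

Let $r\ge1$. Unless $(h,r,k)=(0,1,1)$, Table \ref{tab} shows that $n-2^h\ge d$. The left side of \eqref{eq:close} then lies in $Z_0$, and \eqref{eq:close} means that $t=0$. In the remaining case we are in row 5 with $n=2$, $\tau f_1=0$ and $\tau f_2=((\tau\nu)/\mu)f_1$. Both sides of \eqref{eq:close} pair to $0$ with $f_1$. With $f_2$ they pair to $(\tau\nu)/\mu$ and $t$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Necessity.} Let $G$ be point regular, and normalize it as in Section 4. Lemmas \ref{lem:k2}--\ref{lem:S} provide the data of steps (i)--(iv), with $\kappa_*\in K$, and an element $t$. Choose $\kappa_i\in K$ with image $(e_i,S(e_i))$ in $W$. If $h=0$, put $\xi=x_0$. If $h\ge1$, choose $\kappa_0\in K$ with image $(\tau^hz_0,S(\tau^hz_0))$, and define $\xi$ by \eqref{eq:k0}. By \eqref{eq:C} and \eqref{eq:W}, the images of $\kappa_*,\kappa_0,\kappa_1,\dots$ generate the $R$-module $W$. So these elements generate $G$ together with $Z_0$ and $\gamma$.

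The element $\delta$ lies in $\gamma^{2^h}K$. If $r\ge1$, then $f_1$ is the nonzero $g^{2^h}$-fixed element of $\Lambda_1$, by Table \ref{tab}. So $(f_1\mid x_*)=1$ by Lemma \ref{lem:crit}(b), Lemma \ref{lem:delta} and (R2). Moreover $\delta^{2^r}\in K_1$, so $\tau^{n-2^h}x_*\equiv\varphi(t)\equiv ty$. By Lemma \ref{lem:t}, step (v) and \eqref{eq:t} hold. Thus $G$ is given by Construction \ref{con}.

\emph{Sufficiency.} Let $G$ be given by Construction \ref{con}. Put $T=0$, $\F_2$ or $Ru$ according as $k=0$, $1$ or $2$, and define $W$ by \eqref{eq:W}. Table \ref{tab} shows that $f_i(T)\subseteq\F_2$, and that $f_i(T)=0$ if $h=0$. Together with \eqref{eq:S}, this gives $w*w\in Z_0$ for all $w\in W$. Hence
\[
A=\{\fu(x,w):x\in Z,\ w\in W\}/Z_0
\]
is an elementary abelian group, which we write additively. It is normalized by $\gamma$. It contains the image of $\gamma^n$, because $\tau^{n-1}w_0=(z,S(z)+t)$ with $z=\tau^{n-1}z_0\in C$. So $A$ is an $R$-module on which $g$ acts as conjugation by $\gamma$, and the projection $A\to W$ is $R$-linear. Let $M$ be the submodule generated by $\kappa_*,\kappa_0,\kappa_1,\dots$. It projects onto $W$. We establish two relations in $M$.

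First, $\tau^k\kappa_*=0$. For $k=1$ we have $\tau\kappa_*=\fu(\tau y+\beta(1,z_0),0,0)$. Pairing with $f^g$ for $f\in\Lambda$ shows that this is $0$ in $A$ exactly when \eqref{eq:y} holds. In rows 4--6 both sides of \eqref{eq:y} vanish. In rows 7 and 8 both sides equal $1$ for $f=X+\mu\wp$ and $0$ for the other basis elements. For $k=2$ we have $\tau\kappa_*=\fu(y',0,1)$ and $\tau^2\kappa_*=\fu(\tau y'+\beta(1,z_0),0,0)=0$, by Lemma \ref{lem:nine}.

Second, Lemmas \ref{lem:delta} and \ref{lem:t} give $\delta^{2^r}=t\kappa_*$ in $A$. If $h=0$, this says that $\gamma^n\in M$. If $h\ge1$, then $\delta$ is the product of $\gamma^{2^h}$ and $\tau^{h-1}\kappa_0\in A$. Therefore
\[
t\kappa_*=\delta^{2^r}=\gamma^n+\tau^{n-2^h}\tau^{h-1}\kappa_0=\gamma^n+\tau^{n-1-h}\kappa_0,
\]
and again $\gamma^n\in M$. Both $\gamma^n$ and $t\kappa_*$ are fixed by $\gamma$, so applying $\tau$ gives $\tau^{n-h}\kappa_0=0$.

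It follows that $\dim M\le nl+k$ if $h=0$, and $\dim M\le n(l-1)+(n-h)+k$ if $h\ge1$. In both cases the bound is $m-h+k=\dim W$. So $M\to W$ is an isomorphism.

Let $K$ be the preimage of $M$ in $U$. It is normalized by $\gamma$ and contains $\gamma^n$, so $G\cap U=K$. Since $M\to W$ is injective, we have $G\cap Z=Z_0$ and $K_1/Z_0=R\kappa_*$. Thus $Z_0$, $W$, $C$ and $T$ are the spaces of Notation \ref{not:G}. By step (iv) and Lemma \ref{lem:nine}, $[Z_1:Z_0]=2^k$ and $Z_1$ is the annihilator of $f_1,\dots,f_r$. Hence $h,r,k$ also have the meaning given in Notation \ref{not:G}, and conditions (a) and (c) of Lemma \ref{lem:crit} hold. If $r=2$, then $\tau^{2^h}f_2=f_1$ by Table \ref{tab}. So for $r\ge1$ the $\F_2[g^{2^h}]$-module $Z/Z_1$ is cyclic, with invariant functional $f_1$. Condition (b) now follows from step (v), Lemma \ref{lem:delta} and (R2). Therefore $G$ is point regular.
\end{proof}

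\section{Conjugacy and group invariants}

\subsection{The seventeen types}

We first give parameters for every triple $(h,r,k)$ in Table \ref{tab} with $n=2^{h+r}$ dividing $m$. By (R1), $F$ has elements of every height at most $n$. So the parameters of the table exist; in rows 5 and 6 we may take $\hgt(\nu)=r+1$ and $\mu=\tau\nu$. Steps (ii) and (iv) can always be carried out, and so can step (v) if $h\le1$.

\begin{example}\label{ex:easy}
For $k\ge1$ take $S=0$. If $h=2$, then $x_*=\tau\xi$, and step (v) can be met as follows. Row 4 has no condition. In row 9 take $\xi=0$. For type $(2,1,1)$ use row 7, where $(f_1\mid\tau\xi)=(f_2\mid\xi)$ can be made equal to $1$.

In row 1 take $S=X$. In rows 2 and 3 with $h\le1$, take $f=\mu X$ with $\hgt(\mu)=r$, and $S=X^{\sqrt q}$. Since $r\le n/2$, we have $\mu\in\F_{\sqrt q}$. So $zf(S(z))$ lies in $\F_{\sqrt q}$ and has trace $0$, which is \eqref{eq:S}.
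\end{example}

Only type $(2,1,0)$ is left, and there $S=0$ is not allowed by step (v).

\begin{example}\label{ex:eight}
Let $n=8$, $h=2$, and $f=X$ in row 2. Put $z_i=z_0^{g^i}$ for $i\in\mathbb Z/8\mathbb Z$. Let $b_0$ be the $\F_2$-bilinear form on $F$ that has $F'$ in its left and right radicals and satisfies
\[
b_0(z_i,z_j)=1\iff j-i\equiv1\pmod4.
\]
It is $g$-invariant. We have $b_0(z_i+z_{i+2},z_j+z_{j+2})=0$ for all $i,j$, so $b_0$ vanishes on $C\times C$ by \eqref{eq:C}. Let $b_1$ be any $g$-invariant alternating form on $F$, and define $S$ by $\Tr(zS(z'))=(b_0+b_1)(z,z')$. Then $S$ is $R$-linear and satisfies \eqref{eq:S}. As $b_1(z_2,z_1)=b_1(z_1,z_2)=b_1(z_0,z_1)$, we have
\[
(f\mid x_*)=(b_0+b_1)(z_0+z_2,z_1)=b_0(z_0,z_1)+b_0(z_2,z_1)=1.
\]
So step (v) holds for every $\xi$. One possible choice is $b_1(z,z')=\Tr(z\,z'^{\sqrt q})$. For this choice $S$ is the identity on $F_0$, because $F_0\subseteq\tau^4F$ lies in the right radical of $b_0$.
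\end{example}

\begin{proof}[Proof of Theorem \ref{thm:types}]
For each type, Examples \ref{ex:easy} and \ref{ex:eight} give a group $G$ containing an element $\fu(x,z,s)$ with $s\ne0$. This element induces a nontrivial transvection on $P^\perp/P$. So the only line of $W(q)$ through $P$ that it fixes is $\ell=\la(1,0,0,0),(0,1,0,0)\ra$. The whole group $U\rtimes\Aut(F)$ fixes $\ell$.

Suppose that $G^\alpha\le U\rtimes\Aut(F)$ with $\alpha\in\Aut(\cQ^P)$. Then $G$ fixes $\ell^{\alpha^{-1}}$, so $\alpha$ fixes $\ell$. Hence $\alpha$ is a product of an element of $U$, an element $\Delta_{\rho,\eta}$ and a field automorphism. Conjugation by each of these preserves $[G:K]$, $\dim C$ and $\dim Z_0$. These numbers determine $h+r$, $h$ and $r+k$, so $G^\alpha$ has the same type as $G$.
\end{proof}

\subsection{The group invariants}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
(a) The values of $h+r$ in Table \ref{tab} are $0,1,2,3$. Now apply Theorems \ref{thm:main} and \ref{thm:types}.

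(b) Since $|\Aut(\cQ^P)|=2^{O(m)}$, it suffices to count groups given by the construction. In Section 4 the $e_i$ were arbitrary, so we may fix one choice for each pair $(C,z_0)$. The $y_i$ matter only modulo $Z_0$, which leaves at most $8^l$ choices. Hence all parameters other than $S$ contribute a factor $2^{O(m)}$. Conversely, if $k=0$ then the group determines the restriction of $S$ to $C$, and at most $q$ of the $R$-linear maps share one restriction.

There are $2^{m^2/n}$ $R$-linear maps of $F$. For $n\le4$ all of them are allowed in row 1, and the result follows.

Let $n=8$. A free $R$-module of rank $j$ has an $\F_2$-basis on which $\la g\ra$ acts freely, and there are $8\binom j2+4j=4j^2$ orbits on the $2$-subsets of this basis. So the module carries $2^{4j^2}$ invariant alternating forms. As $4l^2=m^2/16$, Example \ref{ex:eight} gives the lower bound. For the upper bound, note that $r\ge1$, so $\Lambda$ contains a $g$-fixed element $f\ne0$. The form $b(z,z')=\Tr(zf(S(z')))$ is $g$-invariant, and it is alternating on $F'$. It is determined by its restriction to $F'\times F'$ and by $b(z_0,\cdot)$ and $b(\cdot,z_0)$, so there are at most $2^{4(l-1)^2}q^2$ such forms. As $f$ has at most two roots, each form comes from at most $2^l$ maps $S$.

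(c) The group $U$ has exponent $4$, so the exponent of $G$ divides $4n_0$ by (a). Now let $n=n_0$. If $n\le4$, take row 1 with $2^h=n$ and $S=X$. If $n=8$, take the last group of Example \ref{ex:eight}. In both cases $t=0$, and $S$ is the identity on $F_0$. If $n=1$, then $\kappa_1$ has order $4$. If $n>1$, then $\gamma^n=\fu(x,z,z)$ for some $x$, with $z=\tau^{n-1}z_0\ne0$. Its square is $\beta(z,z)\ne0$, so $\gamma$ has order $4n$.

(d) Let $U_i=\{\fu(x,w):x\in Z,\ w\in\tau^iF\times\tau^iF\}$. By \eqref{eq:conj}, the chain
\[
U\la g\ra\ge U_1\ge\dots\ge U_n=Z\ge\tau Z\ge\dots\ge\tau^nZ=0
\]
is a central series of length $2n$. With (a), this gives the upper bound.

If $m\notin\{4,8,16\}$, then $l=m/n_0\ge3$, so the group used in (c) has generators $\kappa_1$ and $\kappa_2$. The elements $z=\tau^{n-1}e_1$ and $z'=\tau^{n-1}e_2$ of $F_0$ are distinct and nonzero. Taking a commutator with $\gamma$ acts as $\tau$ on both $U/Z$ and $Z$. Hence
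\[
[\kappa_1,\underbrace{\gamma,\dots,\gamma}_{n-1},\kappa_2,\underbrace{\gamma,\dots,\gamma}_{n-1}]
=\tau^{n-1}B\big((z,z),(e_2,S(e_2))\big)=B\big((z,z),(z',z')\big)=\big(0,\,zz'(z+z')\big).
\]
This commutator has weight $2n$ and is not trivial, so the class is $2n_0$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} settles the even characteristic problem of \cite{FL}. The groups with $k\ge1$ have no counterpart in odd characteristic: they contain linear elements that stabilize the plane $c=0$ but are not elations about $P$. The index $8$ first occurs at $q=256$, well beyond the range of the computer enumeration in \cite{BG}.

As with the classification for odd $q$, different parameters can give conjugate groups, and we have not selected one representative from each class. As an informal test, which plays no part in the proofs, we counted the classes by hand for the two smallest fields. We found $14$ classes for $q=8$, and $231$ for $q=16$, of which $100$, $75$ and $56$ have index $1$, $2$ and $4$ respectively. These figures may be compared with \cite{BG}. An exact count for general $q$, and the classification up to abstract isomorphism, remain open.

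\end{document}
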